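\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\rising}[1]{\overline{#1}}
\newcommand{\Ma}{M_{n,k}^{\alpha}}
\newcommand{\Minf}{M_{n,k}^{\infty}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pto}{\xrightarrow{\,p\,}}

\title{Distance Between Two Random $k$-Out Digraphs:\\ a Short Proof via Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a random $k$-out digraph on $[n]$ with preferential attachment, each new arc picks its head with probability proportional to $\alpha$ plus the current in-degree. Peterson and Pittel showed that the total variation distance from the uniform $k$-out digraph drops from $1$ to $0$ at $\alpha=\Theta(n^{1/2})$. They found its limit for $\alpha=\beta n^{1/2}$ by proving a two-dimensional local limit theorem. We give a short proof of their theorem, covering all three ranges of $\alpha$ at once. The distance is monotone in the number of arcs, so this number may be taken to be Poisson. After that, the law of large numbers and the central limit theorem for IID variables suffice.
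\end{abstract}

\section{Introduction}\label{sec:intro}
A random graph process has \emph{preferential attachment} if a vertex that already has many edges is more likely to receive the next one. The best known example, on a growing vertex set, was proposed by Barab\'asi and Albert \cite{BA} and analyzed by Bollob\'as, Riordan, Spencer, and Tusn\'ady \cite{BRST}. On a fixed vertex set, Pittel \cite{Pittel} studied a graph process of this kind, and Hansen and Jaworski \cite{HJ} a random mapping. In these two models every vertex starts with a weight $\alpha>0$, and the uniform model is the limit $\alpha=\infty$.

Peterson and Pittel \cite{PP} extended the Hansen--Jaworski mapping to $k$ images per vertex, and determined how large $\alpha=\alpha(n)$ must be for the result to be nearly uniform in total variation. The threshold is $\alpha=\Theta(\sqrt n)$, and at $\alpha=\beta\sqrt n$ the distance has an explicit limit. The obstacle in their proof is that the in-degrees are dependent, since they add up to $kn$. They represent the in-degrees as conditioned negative binomial variables and compute mixed moments. For the critical case they then prove a bivariate local limit theorem for a triangular array by Fourier inversion, and truncate an unbounded integrand. We know of no other proof of their theorem.

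The same obstacle is familiar in statistics, where the ratio of the two distributions is the Bayes factor studied by Good \cite{Good}. Central limit theorems for sums over dependent cell counts were proved by Morris \cite{Morris} and Holst \cite{Holst}, among others. Recently Kipnis \cite{Kipnis} found the sharp constant in a related problem, minimax testing of multinomial uniformity, again through a conditional central limit theorem proved by Fourier inversion.

In this paper we show that the theorem of \cite{PP} needs no limit theorem for dependent or conditioned variables. Observing more arcs cannot make the two models harder to tell apart. So the distance for $kn$ arcs lies, up to $o(1)$, between the average distances for a Poisson number of arcs with mean $(k-\varepsilon)n$ and with mean $(k+\varepsilon)n$. We write these as expectations of a \emph{bounded} function under the \emph{uniform} model. There the in-degrees are independent Poisson variables, whose law depends on neither $n$ nor $\alpha$, and one Taylor expansion settles all three ranges of $\alpha$.

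The ingredients have been used before. Removing a Poisson sample size by monotonicity is a standard device; see Johansson \cite{Johansson} and, for statistical risks, Jiao, Venkat, Han, and Weissman \cite{JVHW} and Wu and Yang \cite{WY}. The second-order expansion of the rising factorials is also used in \cite{PP}, and the polynomial $(y-\lambda)^2-y$ in \eqref{eq:identity} is the one used in \cite{Kipnis}. Reading off a distance from a lognormal limit of the likelihood ratio goes back to Le Cam; see \cite[Chapter 6]{vdV}. Our contribution is the proof obtained by combining these ideas. It relies on no result from the works cited.

\section{Definition of the Model and Statement of Results}\label{sec:model}
Fix $k\in\mathbb{N}$. A \emph{$k$-out mapping} is a function $M:[n]\to[n]^k$, viewed as a digraph in which each vertex has $k$ out-arcs labeled $1,\dots,k$. Let $\Minf$ be a uniformly random such mapping.

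For $\alpha\in(0,\infty)$, the mapping $\Ma$ is built in $kn$ steps. In each step a tail is drawn uniformly from the vertices with fewer than $k$ out-arcs. Its next arc goes to $j$ with probability proportional to $\alpha$ plus the current in-degree of $j$. The order of the tails does not depend on the heads. Conditioning on this order and multiplying the probabilities of the steps, we get, for $M$ with in-degrees $d_1,\dots,d_n$,
\begin{equation}\label{eq:law}
\Prob(\Ma=M)=\frac{\prod_{j=1}^n\alpha^{\rising{d_j}}}{(\alpha n)^{\rising{kn}}},
\qquad x^{\rising{d}}:=\prod_{0\le i<d}(x+i).
\end{equation}

Write $\dtv(Z,Z'):=\sup_A|\Prob(Z\in A)-\Prob(Z'\in A)|$. The main theorem of \cite{PP} is the following.

\begin{theorem}[Peterson and Pittel]\label{thm:main}
Let $\alpha=\alpha(n)$ and $n\to\infty$.
\begin{enumerate}
\item[(i)] If $\alpha/\sqrt n\to\infty$, then $\dtv(\Ma,\Minf)\to0$.
\item[(ii)] If $\alpha\to\infty$ and $\alpha/\sqrt n\to0$, then $\dtv(\Ma,\Minf)\to1$.
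\item[(iii)] If $\alpha/\sqrt n\to\beta\in(0,\infty)$, then $\dtv(\Ma,\Minf)\to\frac12\Ex|1-e^{-\cN}|$, where $\cN$ is Gaussian with mean $\frac{k^2}{4\beta^2}$ and variance $\frac{k^2}{2\beta^2}$.
\end{enumerate}
\end{theorem}

The same method gives their second theorem, which says that one parameter accounts for the whole distance in the critical case.

\begin{theorem}[Peterson and Pittel]\label{thm:squares}
Let $X(M)$ be the sum of the squared in-degrees of $M$. If $\alpha/\sqrt n\to\beta\in(0,\infty)$, then
\[
\dtv\bigl(X(\Ma),X(\Minf)\bigr)\to\tfrac12\Ex|1-e^{-\cN}|.
\]
\end{theorem}

All limits are taken as $n\to\infty$ unless stated otherwise. We write $\pto$ and $\Rightarrow$ for convergence in probability and in distribution, and $x^+:=\max(x,0)$.

\section{Preliminary Results}\label{sec:prelims}
Listing the heads of the arcs in a fixed order identifies a $k$-out mapping with a word in $[n]^{kn}$. We allow words of every length $m\ge0$. If $w\in[n]^m$ contains the letter $j$ exactly $d_j$ times, put
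\[
P_m(w):=\frac{\prod_{j=1}^n\alpha^{\rising{d_j}}}{(\alpha n)^{\rising{m}}},\qquad Q_m(w):=n^{-m}.
\]
These are the laws of the first $m$ draws from a P\'olya urn and of $m$ independent uniform draws. By \eqref{eq:law}, $P_{kn}$ and $Q_{kn}$ are the laws of $\Ma$ and $\Minf$.

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[n]$, and let $D_j(m)$ count the occurrences of $j$ among $\xi_1,\dots,\xi_m$. The likelihood ratio is
\begin{equation}\label{eq:L}
L_m:=\frac{P_m(\xi_1,\dots,\xi_m)}{Q_m(\xi_1,\dots,\xi_m)}
=\frac{\prod_{j=1}^n\prod_{0\le i<D_j(m)}\bigl(1+\frac{i}{\alpha}\bigr)}{\prod_{0\le t<m}\bigl(1+\frac{t}{\alpha n}\bigr)},
\end{equation}
and
\begin{equation}\label{eq:tv}
\dtv(\Ma,\Minf)=\sum_w\bigl(Q_{kn}(w)-P_{kn}(w)\bigr)^+=\Ex(1-L_{kn})^+.
\end{equation}

For fixed $\lambda>0$, let $N_\lambda$ be Poisson with mean $\lambda n$, independent of the $\xi_t$. Then $N_\lambda/n\pto\lambda$. Our first lemma allows us to replace $kn$ by $N_\lambda$. Theorem \ref{thm:main} uses it only with $c=1$.

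\begin{lemma}[Monotonicity]\label{lem:mono}
Fix $c>0$. Suppose that $\Ex(c-L_{N_\lambda})^+\to F(\lambda)$ for every $\lambda>0$, where $F$ is continuous. Then $\Ex(c-L_{kn})^+\to F(k)$.
\end{lemma}

\begin{proof}
Let
\[
\Delta(m):=\Ex(c-L_m)^+=\max_{A\subseteq[n]^m}\bigl(cQ_m(A)-P_m(A)\bigr)\in[0,c].
\]
Since $P_{m+1}(A\times[n])=P_m(A)$, and likewise for $Q$, the function $\Delta$ is nondecreasing. Hence, for $0<\lambda<k<\mu$,
\[
\Ex\Delta(N_\lambda)-c\,\Prob(N_\lambda>kn)\ \le\ \Delta(kn)\ \le\ \Ex\Delta(N_\mu)+c\,\Prob(N_\mu<kn).
\]
By independence, $\Ex\Delta(N_\lambda)=\Ex(c-L_{N_\lambda})^+$. So the left side tends to $F(\lambda)$, and the right side to $F(\mu)$. Now let $\lambda\uparrow k$ and $\mu\downarrow k$.
\end{proof}

\begin{lemma}[Likelihood ratio at a Poisson time]\label{lem:exp}
Fix $\lambda>0$, suppose that $\alpha\to\infty$, and put $\theta:=\sqrt n/\alpha$. Then
\[
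\log L_{N_\lambda}=\theta G_n-\theta^2H_n,
\]
where $G_n$ converges in distribution to a centered Gaussian with variance $\lambda^2/2$, and $H_n\pto\lambda^2/4$.
\end{lemma}

\begin{proof}
For $r=1,2,3$, define
\[
U_r(m):=\sum_{j=1}^n\ \sum_{0\le i<D_j(m)}i^r,\qquad V_r(m):=\sum_{0\le t<m}(t/n)^r.
\]
For all $x\ge0$ we have $0\le\log(1+x)-x+x^2/2\le x^3/3$. Applying this to each factor in \eqref{eq:L} gives, for every $m$,
\begin{equation}\label{eq:taylor}
\log L_m=\frac{U_1-V_1}{\alpha}-\frac{U_2-V_2}{2\alpha^2}+\frac{R}{\alpha^3},\qquad |R|\le U_3+V_3.
\end{equation}
Take $m=N:=N_\lambda$. Then \eqref{eq:taylor} has the required form, with
\[
G_n:=\frac{U_1-V_1}{\sqrt n},\qquad H_n:=\frac{U_2-V_2}{2n}-\frac{R}{\alpha n}.
\]
By Poisson splitting, the counts $Y_j:=D_j(N)$ are independent copies of a Poisson variable $Y$ with mean $\lambda$, and $\sum_jY_j=N$.

Consider $H_n$ first. The law of large numbers applies to $U_r$, while $V_r/n$ is a Riemann sum of mesh $1/n$ for $\int_0^{N/n}x^r\,dx$. Thus
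\begin{equation}\label{eq:lln}
\frac{U_r}{n}\pto u_r(\lambda):=\Ex\sum_{0\le i<Y}i^r<\infty,\qquad \frac{V_r}{n}\pto\frac{\lambda^{r+1}}{r+1}.
\end{equation}
As $\alpha\to\infty$, the case $r=3$ gives $R/(\alpha n)\pto0$. Also
\[
u_2(\lambda)=\Ex\Bigl[\frac{Y(Y-1)(Y-2)}{3}+\frac{Y(Y-1)}{2}\Bigr]=\frac{\lambda^3}{3}+\frac{\lambda^2}{2},
\]
so $H_n\pto\lambda^2/4$.

For $G_n$, expanding the squares shows that
\begin{equation}\label{eq:identity}
\begin{split}
2(U_1-V_1)&=\sum_{j=1}^nY_j(Y_j-1)-\frac{N(N-1)}{n}\\
&=\sum_{j=1}^n\bigl[(Y_j-\lambda)^2-Y_j\bigr]-\frac{(N-\lambda n)^2-N}{n}.
\end{split}
\end{equation}
The last fraction has expected absolute value at most $2\lambda$, so it is negligible after division by $\sqrt n$. The bracketed terms are IID with mean $0$. The second, third, and fourth central moments of $Y$ are $\lambda$, $\lambda$, and $\lambda+3\lambda^2$, so each of these terms has variance $(\lambda+2\lambda^2)-2\lambda+\lambda=2\lambda^2$. By the central limit theorem, $G_n$ has a centered Gaussian limit with variance $2\lambda^2/4=\lambda^2/2$.
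\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
In each of the three cases $\alpha\to\infty$, so Lemma \ref{lem:exp} applies for every $\lambda>0$. The function $x\mapsto(1-x)^+$ is bounded and continuous on $[0,\infty)$. Hence the limit law of $L_{N_\lambda}$ determines $F(\lambda):=\lim\Ex(1-L_{N_\lambda})^+$.

\paragraph{(i) The case $\alpha\gg\sqrt n$.}
Here $\theta\to0$, so $L_{N_\lambda}\pto1$ and $F\equiv0$.

\paragraph{(ii) The case $\alpha\ll\sqrt n$.}
Here $\theta\to\infty$, so $\theta^{-2}\log L_{N_\lambda}\pto-\lambda^2/4$. Thus $L_{N_\lambda}\pto0$ and $F\equiv1$.

\paragraph{(iii) The case $\alpha\sim\beta\sqrt n$.}
Here $\theta\to1/\beta$, so with $Z$ standard Gaussian,
\begin{equation}\label{eq:lognormal}
L_{N_\lambda}\Rightarrow e^{-\cN_\lambda},\qquad \cN_\lambda:=\frac{\lambda^2}{4\beta^2}+\frac{\lambda}{\sqrt2\,\beta}\,Z.
\end{equation}
Thus $F(\lambda)=\Ex(1-e^{-\cN_\lambda})^+$, which is continuous by bounded convergence. The variable $\cN_k$ is distributed as $\cN$. Its mean is half its variance, so $\Ex e^{-\cN}=1$, and therefore $F(k)=\frac12\Ex|1-e^{-\cN}|$.

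\medskip
In every case $F$ is continuous, so \eqref{eq:tv} and Lemma \ref{lem:mono} give $\dtv(\Ma,\Minf)\to F(k)$. \qed

\section{Proof of Theorem \ref{thm:squares}}\label{sec:squares}
Write $L:=L_{kn}$ and $X:=\sum_jD_j(kn)^2$. Passing to a function of the mapping cannot increase the distance. So, by Theorem \ref{thm:main}(iii), it is enough to find an event determined by $X$ that attains the distance \eqref{eq:tv} up to $o(1)$.

We first show that $\log L$ is close to a function of $X$. Each $U_r(m)$ is nondecreasing in $m$. So, for $0<\lambda<k<\mu$, we have $U_r(N_\lambda)\le U_r(kn)\le U_r(N_\mu)$ with probability tending to $1$. Each $u_r$ is a polynomial, hence continuous, and it follows that \eqref{eq:lln} also holds at $m=kn$, with $\lambda=k$. At $m=kn$ we have $2(U_1-V_1)=X-k(k+1)n+k$. Therefore \eqref{eq:taylor} gives
\begin{equation}\label{eq:T}
\log L-T\pto0,\qquad T:=\frac{X-k(k+1)n}{2\alpha}-\frac{k^2}{4\beta^2}.
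\end{equation}

Next we control the large values of $L$. By \eqref{eq:lognormal} and Lemma \ref{lem:mono}, $\Ex(c-L)^+\to\Ex(c-e^{-\cN})^+$ for every $c>0$. Since $\Ex L=\Ex e^{-\cN}=1$, this is equivalent to
\begin{equation}\label{eq:ui}
\Ex(L-c)^+\to\Ex(e^{-\cN}-c)^+,
\end{equation}
and the right side tends to $0$ as $c\to\infty$.

Now take $A:=\{T<0\}$, an event determined by $X$. Its probabilities satisfy $Q_{kn}(A)-P_{kn}(A)=\Ex[(1-L)\mathbf{1}_A]$. This falls short of $\Ex(1-L)^+$ by exactly $\Ex[\,|1-L|\mathbf{1}_B]$, where $B$ is the symmetric difference of $A$ and $\{L<1\}$. On $B$, exactly one of $\log L$ and $T$ is negative, so $|\log L|\le|\log L-T|$. We also always have $|1-L|\le1+c+(L-c)^+$. Hence, for all $\varepsilon,c>0$,
\[
\Ex\bigl[\,|1-L|\mathbf{1}_B\bigr]\le(e^\varepsilon-1)+(1+c)\,\Prob\bigl(|\log L-T|>\varepsilon\bigr)+\Ex(L-c)^+.
\]
Let $n\to\infty$, using \eqref{eq:T} and \eqref{eq:ui}, and then let $\varepsilon\to0$ and $c\to\infty$. The shortfall tends to $0$, as required. \qed

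\section{Afterword}
One might expect a comparison between $(k-\varepsilon)n$ and $(k+\varepsilon)n$ arcs to be too crude for an exact limit. For the sum of squared in-degrees it is: adding $\varepsilon n$ arcs moves that sum by order $\varepsilon n$, far more than its fluctuations, which have order $\sqrt n$. The likelihood ratio, however, supplies its own centering at every length $m$, namely the term $V_1(m)$ in \eqref{eq:taylor}. Its limit law therefore changes only slightly with $\varepsilon$. This is why monotonicity, applied to the distance itself, can replace the local limit theorem of \cite{PP}. That local theorem is a finer statement about the in-degrees, and the present argument does not recover it.

\end{document}
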